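# A SHORT PROOF OF THE ALGEBRAIC PRESENTATION OF FOUR-DIMENSIONAL 2-HANDLEBODIES AND THREE-MANIFOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobtcheva and Piergallini proved that connected oriented 4-dimensional 2-handlebodies, up to 2-deformations, are classified by the closed morphisms of a braided category $\mathcal H^r$ freely generated by a ribbon Hopf algebra $H$. We give a short proof, valid for all morphisms and for any number of 0-handles. It starts from the observation that the two least transparent axioms of $\mathcal H^r$ say that a certain endomorphism of $H\otimes H$ preserves the product and fixes the coproduct. The algebraic description of closed 3-manifolds follows.

## 1. Introduction

Crane and Yetter [7] and Kerler [10] found that the punctured torus is a braided Hopf algebra in the category of 3-dimensional cobordisms, and Kerler asked for a complete list of relations. For closed manifolds the answer was given by Bobtcheva and Piergallini [4], who deduced it from a theorem in dimension four. They introduced algebraic categories $\mathcal H^r_n$ and functors $\Phi_n$ to the categories $\mathcal K_n$ of Kirby tangles with $n$ 0-handles. They then showed that $\Phi_n$ is bijective on the closed morphisms which describe connected handlebodies. Their argument, extended to cobordisms in [5], goes through coverings of $B^4$ branched over ribbon surfaces.

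The simplest earlier proof known to us is that of Beliakova, Bobtcheva, De Renzi and Piergallini [1], who invert $\Phi_1$ directly. Their inverse depends on a diagram, on a system of bands and on a bi-ascending state, which is a set of crossing changes trivializing the 2-handles. Most of the work goes into independence of these choices. It uses moves between states, an auxiliary subcategory with two ribbon structures, and several recursively defined natural transformations.

We prove the following statements. A hat denotes the set of closed morphisms, and the superscript $c$ selects those whose labels connect all of $1,\dots,n$.

**Theorem 1.1.** *For every $n\ge1$, the operations of Paragraph 4.1 define a braided monoidal functor $\Phi_n:\mathcal H^r_n\to\mathcal K_n$.*

**Theorem 1.2.** *$\Phi_n$ is an isomorphism of categories. In particular, the closed morphisms of $\mathcal H^r=\mathcal H^r_1$ correspond bijectively to connected oriented 4-dimensional 2-handlebodies up to 2-deformations.*

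The main theorem of [4] also involves the set $\hat{\mathcal S}^c_n$ of labeled ribbon surfaces representing connected $n$-fold coverings, modulo 1-isotopy and ribbon moves, and the map $F\mapsto K_F$ of [3]. In that form it is a corollary.

**Theorem 1.3.** *Stabilization $\hat{\mathcal H}^{r,c}_k\to\hat{\mathcal H}^{r,c}_n$ is bijective for $k<n$; call its inverse $\downarrow^n_k$. For $n\geq4$ there is a unique map $\Psi_n$ with $\Phi_n\Psi_n(F)=K_F$, and the following is a commutative diagram of bijections.*

$$\begin{array}{ccccc}\hat{\mathcal S}^c_n&\xrightarrow{\ \Psi_n\ }&\hat{\mathcal H}^{r,c}_n&\xrightarrow{\ \downarrow^n_1\ }&\hat{\mathcal H}^r\\ &&\big\downarrow{\scriptstyle\Phi_n}&&\big\downarrow{\scriptstyle\Phi_1}\\ &&\hat{\mathcal K}^c_n&\xrightarrow{\ \downarrow^n_1\ }&\hat{\mathcal K}_1\end{array}$$

**Theorem 1.4.** *$\Phi_n$ induces an isomorphism $\partial\mathcal H^r_n\to\partial\mathcal K_n$ between the quotients defined in Paragraph 6.6. In particular, the closed morphisms of $\partial\mathcal H^r_1$ classify closed connected oriented 3-manifolds.*

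The proof of Theorem 1.2 has three steps.

First, we show that axioms (r10) and (r11) of [4] amount to the existence of an algebra automorphism $\beta$ of $H\otimes H$, given by an explicit formula, with $\beta\Delta=\Delta$. Identities between algebra maps can be tested on one tensor factor at a time, so the computations we need are short.

Second, we take a tangle without closed framed components and order and orient its arcs. We send its descending crossings to $\beta^{\pm1}$ and its other crossings to a variant $\alpha^{\pm1}$. The result $Z(T)$ is an isotopy invariant. We never compare two orderings by moves. Instead we compute $Z(T)$ on a normal form of $T$, and the answer is an expression for $T$ in the generators, whatever ordering is used.

Third, we cut the closed components open. Independence of the cuts, handle sliding and handle cancellation then reduce to elementary identities for the integrals.

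Several ingredients come from earlier work. Treating a crossing according to whether it agrees with a trivializing state is the central idea of [1], and $\alpha,\beta$ play the role of the decorated crossings used there. Descending diagrams are a classical device [12]. The Hopf algebra operations on arcs and their use in expressing Kirby moves are due to Habiro [9]. Our normal form is a version of his generation theorem, and of the description of string links by pure braids used by Bruguières and Virelizier [6]. Braid group actions by algebra automorphisms on such tangles appear in the work of Murakami and van der Veen [13]. The duality in Lemma 3.4 is standard [10].

No lemma of [1], [4] or [5] is used. The isomorphism in Theorem 1.2 relies only on the Reidemeister theorem for ribbon graphs and on the usual generators of the pure braid group. The theorems of [3] on coverings enter, as they do in [4], for the statements about surfaces, and nowhere else.

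### Comments and open questions

*a)* The inverse of $\Phi_n$ is explicit. It can be computed from any diagram, by Paragraphs 5.1 and 6.1.

*b)* The labels cause almost no extra work, and the reader may take $n=1$ at first.

*c)* The invariant $Z$ uses the integrals even for tangles without 1-handles. It would be interesting to know whether this can be avoided.

### Contents

1. Introduction
2. The category $\mathcal K_n$ of Kirby tangles
3. The universal ribbon Hopf algebra $\mathcal H^r_n$
4. From the algebra to Kirby tangles (proof of Theorem 1.1)
5. From arc tangles to the algebra
6. From Kirby tangles to the algebra (proofs of Theorems 1.2–1.4)

## 2. The category $\mathcal K_n$ of Kirby tangles

**2.1.** A *Kirby tangle* consists of an unoriented framed tangle in $\mathbb R^2\times[0,1]$ and of disjoint disks transverse to it, whose boundaries are the dotted circles. The endpoints at the bottom and at the top are grouped in consecutive pairs, and every open component joins the two points of a pair. Each side of a disk has a label in $\{1,\dots,n\}$. So does each piece into which the disks cut the framed components, and a piece has the label of any side it touches.

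By *isotopy* we mean the relation generated by:

- ambient isotopy of the whole configuration, fixing the boundary;
- pushing a finger of a framed strand through a disk;
- changing a crossing between framed strands with different labels.

Two tangles are *equivalent* if they are related by isotopy and by two further moves:

- sliding a framed component over a different, closed, framed component;
- creating or cancelling a pair formed by a disk pierced exactly once and the closed component which pierces it.

The objects of $\mathcal K_n$ are finite sequences of ordered pairs of labels, and the morphisms are equivalence classes of tangles. Composition is stacking, from bottom to top, and the tensor product is juxtaposition. The identity of a pair consists of a cap attached to the bottom and a cup attached to the top, running side by side through one disk. The braiding is the identity followed by a crossing of the left pair over the right pair. With the opposite convention, all pictures below should be reflected.

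The set $\hat{\mathcal K}_1$ is the usual description of connected oriented 4-dimensional 2-handlebodies up to 2-deformations [3, 8].

**2.2.** We use blackboard framed diagrams built from cups $\cup$, caps $\cap$, crossings $c^{\pm1}$, full twists $\pm1$ of the framing, and horizontal disks pierced by $r\ge0$ vertical strands. In $c$ the strand coming from the lower left passes over. We write $\cup_r$ for $r$ nested cups.

Two diagrams represent isotopic tangles if and only if they are related by the following moves.

- (K1) Exchanging the heights of distant pieces, straightening a zigzag, sliding a twist along its component, cancelling opposite twists.
- (K2) The second and third Reidemeister moves, in braid form.
- (K3) Passing a strand over or under a cup.
- (K4) Replacing $c^{\pm1}\circ\cup$ by a cup with a twist $\mp1$.
- (K5) Passing a strand over or under a disk.
- (K6) Passing a crossing through a disk.
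- (K7) Moving a disk from the $r$ left legs of $\cup_r$ to its $r$ right legs.
- (K8) Pushing a cup through a disk.
- (K9) Changing a crossing between different labels.

Indeed, (K1)–(K6) contain the Reidemeister moves for ribbon graphs with coupons [14; 15, Chapter I]. To regard a disk as a coupon one chooses its upper side and lines up the framed intersection points. These choices are accounted for by (K7), (K6) and the sliding of twists. Pushing a cap through a disk is (K8) for the other choice of upper side.

## 3. The universal ribbon Hopf algebra $\mathcal H^r_n$

**3.1.** We recall the definition from [4], keeping the numbering of the ribbon axioms. We write $\mathbf 1$ for the unit object and $1$ for identity morphisms. The strict braided category $\mathcal H^r_n$, with braiding $\gamma$, is generated by objects $H_{ij}$, $1\le i,j\le n$, and morphisms

$$m:H_{ij}\otimes H_{jk}\to H_{ik},\quad \eta:\mathbf 1\to H_{ii},\quad \Delta:H_{ij}\to H_{ij}\otimes H_{ij},\quad \epsilon:H_{ij}\to\mathbf 1,$$
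$$S^{\pm1}:H_{ij}\to H_{ji},\quad v^{\pm1}:H_{ij}\to H_{ij},\quad L:\mathbf 1\to H_{ij},\quad l:H_{ii}\to\mathbf 1.$$

*A formula without labels is asserted for all labelings for which it makes sense.* The relations are the Hopf algebra axioms for $m,\eta,\Delta,\epsilon,S$, the invertibility of $S$ and $v$, and the following:

$$(1\otimes l)\Delta=\eta l,\quad m(L\otimes1)=L\epsilon,\quad lL=1,\quad SL=L,\quad lS=l,\tag{i}$$
$$\epsilon v=\epsilon,\quad vL=L,\quad Sv=vS,\quad m(v\otimes1)=vm=m(1\otimes v).\tag{r2--5}$$

To state the remaining ones, put $t=v\eta$ and define $\omega,\sigma:\mathbf 1\to H_{ii}\otimes H_{jj}$ by

$$\omega=\begin{cases}(v^{-1}\otimes v^{-1})\Delta t&\text{if }i=j,\\ \eta\otimes\eta&\text{if }i\ne j,\end{cases}\qquad \sigma=(1\otimes S)\omega.\tag{r6--7}$$

Let $\mu=(m\otimes m)(1\otimes\sigma\otimes1)$, $\rho^l=(1\otimes m)(\sigma\otimes1)$ and $\rho^r=(m\otimes1)(1\otimes\sigma)$. Then one requires

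$$\begin{aligned}(\Delta\otimes1)\sigma&=(1\otimes1\otimes m)(1\otimes\sigma\otimes1)\sigma,\\ (1\otimes\Delta)\sigma&=(m\otimes1\otimes1)(1\otimes\sigma\otimes1)\sigma,\end{aligned}\tag{r8}$$
$$(\epsilon\otimes1)\sigma=\eta=(1\otimes\epsilon)\sigma,\tag{r9}$$
$$\Delta v^{-1}=\mu(v^{-1}\otimes v^{-1})\gamma^{-1}\Delta,\tag{r10}$$
$$(m\otimes m)(S\otimes\mu\gamma^{-1}\mu\otimes S)(\rho^l\otimes\rho^r)=\gamma.\tag{r11}$$

As in any braided Hopf algebra, $Sm=m(S\otimes S)\gamma$, $\Delta S=\gamma(S\otimes S)\Delta$, $S\eta=\eta$ and $\epsilon S=\epsilon$. Hence $St=t$, and $L$ and $l$ are two-sided. We write $\Delta^{(r)}$ for the iterated coproduct with $r$ outputs, so that $\Delta^{(0)}=\epsilon$.

**3.2.** Let $A_r$ stand for any tensor product of $r$ objects $H_{ij}$. These carry the braided tensor product multiplication, which on $A_2$ is $(m\otimes m)(1\otimes\gamma\otimes1)$. For $f:X\to A_r$ and $g:Y\to A_r$ we denote by

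$$f\cdot g:X\otimes Y\to A_r$$

the morphism $f\otimes g$ followed by multiplication. The dot is associative, and composition takes precedence over it. A morphism $a:\mathbf 1\to A_r$ is called a *constant*, and $a^{-1}$ means its inverse for the dot. Thus $a\cdot1$ is left multiplication by $a$.

Let $e_p:H\to A_r$ insert units in all positions but the $p$-th. For a constant $a$ in $A_2$ put $a_{pq}=(e_p\cdot e_q)a$. The naturality of $\gamma$ gives two rules.

- $e_1\cdot e_2\cdots e_r=1$, and $e_q\cdot e_p=(e_p\cdot e_q)\gamma$ for $p<q$.
- Multiplication by a constant $\eta^{\otimes p}\otimes a\otimes\eta^{\otimes q}$ acts only on the factors occupied by $a$, and this constant commutes with $e_s$ for every other position $s$.

In particular $e_pt$ is central, multiplication by it is $v$ on the $p$-th factor, and $\omega$ is invertible. Moreover (r8) reads

$$(\Delta\otimes1)\sigma=\sigma_{23}\cdot\sigma_{13},\qquad(1\otimes\Delta)\sigma=\sigma_{13}\cdot\sigma_{12}.\tag{r8$'$}$$

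A family of morphisms is *multiplicative* if it preserves products and units. Examples are $e_p$, $\Delta$, conjugation by an invertible constant, and composites and tensor products of multiplicative families. A multiplicative family on $A_r$ is determined by its composites with the $e_p$. If $f,g:H\to A_2$ are multiplicative, then $f\cdot g$ is multiplicative if and only if $g\cdot f=(f\cdot g)\gamma$.

Our two crossing operators $H_{ij}\otimes H_{hk}\to H_{hk}\otimes H_{ij}$ are

$$\alpha=e_2\cdot\omega\cdot e_1,\qquad\beta=e_2\cdot\omega\cdot e_1\cdot\omega^{-1}.$$

**Lemma 3.3.** *Assume all the axioms except (r10) and (r11). Then $\sigma=\omega^{-1}$. Moreover, (r10) and (r11) together are equivalent to the statement that $\beta$ is multiplicative and $\beta\Delta=\Delta$.*

*Proof.* For constants in $A_2$, naturality gives $a\cdot b=(m\otimes m\gamma^{-1})(1\otimes b\otimes1)a$. Also $m\gamma^{-1}(S^{-1}\otimes1)\Delta=\eta\epsilon$, as one sees by applying $S$. So any constant $\sigma$ satisfying (r8) and (r9) satisfies

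$$\sigma\cdot(1\otimes S^{-1})\sigma=\big(1\otimes m\gamma^{-1}(S^{-1}\otimes1)\Delta\big)\sigma=\eta\otimes\eta.\tag{p1}$$

This proves $\sigma=\omega^{-1}$.

For a constant $a$ put $\mu_a=e_1\cdot a\cdot e_2$. Then $\mu=\mu_\sigma$ and $\mu_b\mu_a=\mu_{\mu_ba}$. Apply $m(S\otimes1)$ to the two outputs of $\Delta$ in each equation of (r8). The first equation shows that $\mu_{(S\otimes1)\sigma}$ is a right inverse of $\mu$, and the second that $\mu_{(1\otimes S)\sigma}$ is a left inverse. Hence $(S\otimes1)\sigma=(1\otimes S)\sigma$. Call this constant $\tilde\sigma$. Since $St=t$, we have $\gamma\tilde\sigma=\gamma(S\otimes S)\omega=\omega$. Since $\gamma=e_2\cdot e_1$, it follows that

$$\gamma\mu^{-1}=e_2\cdot\gamma\tilde\sigma\cdot e_1=\alpha.$$

By associativity, the left side of (r11) is $\mu N\mu$, where $N=(m\otimes m)(S\otimes\gamma^{-1}\otimes S)(\rho^l\otimes\rho^r)$. Using $\gamma(m\otimes m)=e_2\cdot\gamma\cdot e_1$ we get

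$$\gamma N=(e_2S\cdot e_1)\sigma\cdot1\cdot(e_2\cdot e_1S)\sigma=\gamma\tilde\sigma\cdot1\cdot\gamma\tilde\sigma=\omega\cdot1\cdot\omega.$$

So (r11), written as $\gamma N\mu=\gamma\mu^{-1}\gamma$, says that $\omega\cdot\mu\cdot\omega=\alpha\gamma$. Put $\delta=\omega\cdot e_1\cdot\omega^{-1}$, so that $\beta=e_2\cdot\delta$ and $\omega\cdot\mu=\delta\cdot e_2$. After right multiplication by $\omega^{-1}$, axiom (r11) becomes

$$\delta\cdot e_2=(e_2\cdot\delta)\gamma.$$

This is the condition for $\beta$ to be multiplicative.

Finally $\Delta v^{-1}=\Delta t^{-1}\cdot\Delta=(v^{-1}\otimes v^{-1})(\omega^{-1}\cdot\Delta)$. So (r10) says $\Delta=(\omega\cdot\mu)\gamma^{-1}\Delta$. Given (r11), the right side is $\beta\Delta$. $\square$

We now turn to the integrals. Put

$$\Lambda=\Delta L,\qquad\lambda=lm(1\otimes S),\qquad D_r=\Delta^{(r)}L\cdot1,\qquad\pi=e_1\cdot\Lambda:H_{ij}\to H_{ik}\otimes H_{jk},$$

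and let $\Lambda_r$ consist of $r$ nested copies of $\Lambda$.

**Lemma 3.4.** *The following identities hold.*

$$D_{r+2}(1\otimes\Lambda\otimes1)=(1\otimes\Lambda\otimes1)D_r,\qquad(D_r\otimes1)\Lambda_r=(1\otimes D_r)\Lambda_r,\tag{f1}$$
$$e_2\cdot\Lambda=\pi S,\qquad(1\otimes v)\Lambda=(v\otimes1)\Lambda,\tag{f2}$$
$$\lambda=lm(S\otimes1),\qquad(\lambda\otimes1)(1\otimes\Lambda)=1=(1\otimes\lambda)(\Lambda\otimes1),\tag{f3}$$
$$(1\otimes l)\pi=1\quad\text{when }k=j.\tag{f4}$$

*Proof.* From $m(1\otimes L)=L\epsilon$ and the multiplicativity of $\Delta$ we obtain

$$\Delta^{(r+2)}\cdot(1\otimes\Lambda\otimes1)=(1\otimes\Lambda\otimes1)(\Delta^{(r)}\cdot1).$$

This gives the first part of (f1) and, by induction, $\Delta^{(2r)}\cdot\Lambda_r=\Lambda_r\epsilon$.

Let $f=\Delta^{(r)}\otimes\eta^{\otimes r}$ and $g=\eta^{\otimes r}\otimes\Delta^{(r)}$. Then $(f\cdot g)\Delta=\Delta^{(2r)}$, so $g=(fS\cdot\Delta^{(2r)})\Delta$ by the antipode axiom. Therefore $g\cdot\Lambda_r=fS\cdot\Lambda_r$. Composing with $L$ gives the rest of (f1). The case $r=1$, and its composite with $t$, give (f2).

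By (i), $(l\otimes1)\Lambda=\eta=(1\otimes l)\Lambda$, which gives (f4). Applying $l\otimes1$ to $e_2\cdot\Lambda=e_1S\cdot\Lambda$ gives $1=(lm(S\otimes1)\otimes1)(1\otimes\Lambda)$. Symmetrically, $e_1=(\Delta\cdot e_2S)\Delta$ implies $\Lambda\cdot e_1=\Lambda\cdot e_2S$, and applying $1\otimes l$ gives $1=(1\otimes\lambda)(\Lambda\otimes1)$. Evaluating $(lm(S\otimes1)\otimes\lambda)(1\otimes\Lambda\otimes1)$ by each of these two identities shows that $lm(S\otimes1)=\lambda$. $\square$

For $x:A_2\to A_2$ we write $x_p$ for $x$ acting on the factors $p$ and $p+1$.

**Proposition 3.5.** *The morphisms $\alpha$ and $\beta$ are invertible, and*

$$\beta e_1=e_2,\qquad\alpha^{\pm1}=\beta^{\pm1}\cdot\omega^{\pm1},\qquad\alpha\beta=\beta\alpha=\omega\cdot1.\tag{x1}$$

*For all $x,y\in\{\alpha^{\pm1},\beta^{\pm1}\}$ we have*

$$x_2x_1y_2=y_1x_2x_1,\qquad x_1x_2y_1=y_2x_1x_2,\tag{x2}$$
$$x_2x_1(1\otimes\Delta)=(\Delta\otimes1)x,\qquad x_1x_2(\Delta\otimes1)=(1\otimes\Delta)x,\tag{x3}$$
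$$x(1\otimes L)=L\otimes1,\qquad x(L\otimes1)=1\otimes L.\tag{x4}$$

*Proof.* By definition $\beta e_1=e_2$ and $\beta e_2=\omega\cdot e_1\cdot\omega^{-1}$. So $\beta$ exchanges $e_1t$ and $e_2t$. It also fixes $\Delta t$, and hence $\beta\omega=\omega$. Testing on $e_1$ and $e_2$ now gives $\beta^2=\omega\cdot1\cdot\omega^{-1}$. Invertibility and (x1) follow.

Put $W=\omega_{13}\cdot\omega_{23}$ and $W'=\omega_{12}\cdot\omega_{13}$. By (r8$'$), $W=(\Delta\otimes1)\omega$ if the first two labels agree, and $W'=(1\otimes\Delta)\omega$ if the last two agree. From $\beta e_1=e_2$ and the formula for $\beta^2$ we have

$$\beta_1\omega_{13}=\omega_{23},\qquad\beta_1\omega_{23}=\omega_{12}\cdot\omega_{13}\cdot\omega_{12}^{-1},$$
$$\beta_2\omega_{12}=\omega_{13},\qquad\beta_2\omega_{13}=\omega_{23}\cdot\omega_{12}\cdot\omega_{23}^{-1}.$$

We claim that $\beta_1W=W$ and $\beta_2W'=W'$. If all three labels agree, this follows from $\beta\Delta=\Delta$. Otherwise at most one $\omega_{pq}$ is nontrivial, and it follows from the last display. Applying $\beta_1$ or $\beta_2$ twice, we also see that $W$ commutes with $\omega_{12}$ and $W'$ with $\omega_{23}$.

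Next we show that

$$\beta_2\beta_1=e_3\cdot W\cdot e_1\cdot e_2\cdot W^{-1},\qquad\beta_1\beta_2=e_2\cdot e_3\cdot W'\cdot e_1\cdot W'^{-1}.\tag{p2}$$

The map $\beta_2\beta_1$ sends $e_1$ to $e_3$, sends $e_2$ to the conjugate of $e_1$ by $\omega_{13}$, and sends $e_3$ to the conjugate of $e_2$ by $\omega_{23}$. In both conjugates we may use $W$ instead. For the first, $\omega_{23}$ commutes with $e_1$. For the second, $W=\beta_1W=\omega_{23}\cdot\beta_1\omega_{23}$, and $\beta_1\omega_{23}$ commutes with $\beta_1e_1=e_2$.

The map $\beta_1\beta_2$ sends $e_1,e_2$ to $e_2,e_3$, and sends $e_3$ to the conjugate of $e_1$ by $\beta_1\omega_{23}\cdot\omega_{12}=W'$. This proves (p2).

By (x1), $\alpha_2\alpha_1=\beta_2\beta_1\cdot W$ and $\alpha_1\alpha_2=\beta_1\beta_2\cdot W'$. So these are given by (p2) with the last factor removed.

In (x2)–(x4), the left identity for $x$ is equivalent to the right one for $x^{-1}$. We may therefore take $x=\alpha$ or $\beta$, and use the formulas just found. Then (x2) holds for $y=\beta$, because $\beta_1$ fixes $e_3$ and $W$, while $\beta_2$ fixes $e_1$ and $W'$. It holds for $y=\alpha$, because in addition $\omega_{12}$ commutes with $W$, and $\omega_{23}$ with $W'$ and $e_1$. It follows for $y^{-1}$. Identity (x3) is the multiplicativity of $\Delta\otimes1$ and $1\otimes\Delta$. Finally, $e_1L$ and $e_2L$ absorb $\omega^{\pm1}$ on either side, by (i) and (r9), and this gives (x4). $\square$

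## 4. From the algebra to Kirby tangles

**4.1.** Each generator $g$ acts on a Kirby tangle $K$, at any chosen position among its top arcs, giving a tangle $gK$.

- $m$ joins the right end of an arc to the left end of the next one by a cap.
- $\eta$ inserts a small cup, and $L$ inserts a small cup piercing a new disk once.
- $\epsilon$ deletes an arc, and $l$ closes an arc by a cap.
- $v^{\pm1}$ adds a twist $\pm1$.
- $S^{\pm1}$ adds the crossing $c^{\pm1}$ on the two ends of an arc, and a twist $\pm1$.
- $\gamma$ passes a pair of ends over the next pair, and $\gamma^{-1}$ passes it under.
- $\Delta$ replaces an arc by two parallel copies and adds the braid $\nu_2$ defined next.

Let $a_p,a'_p$ be the left and right ends of the $p$-th of $r$ arcs. The braid $\nu_r$ leads from the *nested position* $a_1\dots a_r\,a'_r\dots a'_1$ to the usual position $a_1a'_1\dots a_ra'_r$. In it $a'_p$ moves to the left, under $a'_q$ and $a_q$ for all $q>p$.

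These operations respect isotopy and equivalence, and commute with attaching a tangle at the bottom. We define $\Phi_n(g)$ by applying $g$ to an identity tangle; up to cancellations, this is the assignment of [4]. Then $\Phi_n(g)\circ K$ is equivalent to $gK$. So it is enough to check the axioms on the operations.

**4.2.** *Proof of Theorem 1.1.* In $\nu_r$ the strands $a_p,a'_p$ lie in a plane of their own, and planes with larger $p$ are nearer to the viewer. Strands in different planes can be straightened independently. Hence, in nested position, the multiplication of $A_r$ consists of $r$ nested caps, and $\Delta$ is plain doubling. The bialgebra axioms and the naturality of $\gamma$ are now evident isotopies.

In nested position, $m(1\otimes S)$ joins $a'_2$ to $a'_1$ by a cap; the curl which appears cancels the twist, by (K4). Likewise $m(S\otimes1)$ joins $a_1$ to $a_2$ and applies $S$ to the other two ends. A doubled arc capped at one end retracts to a small cup, and $S\eta=\eta$ by (K4). This proves the antipode axioms. We record that

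$$\textit{the Hopf algebra axioms, and so their consequences, hold up to isotopy.}\tag{h}$$

The relations $SL=L$, $lS=l$, and (r2–5) apart from $vL=L$, are isotopies too. The relation $(1\otimes l)\Delta=\eta l$ is a handle slide, and $lL=1$ is a cancellation. For $m(L\otimes1)=L\epsilon$, stack an identity tangle on $m(L\otimes1)K$. The arc becomes closed and cancels against the disk created by $L$, leaving $L\epsilon K$. Then $vL=m(L\otimes t)=L$ follows.

Let $\kappa$ be the operation on two adjacent arcs which, in nested position, adds $c$ on $a_1a_2$ and $c^{-1}$ on $a'_2a'_1$. It has three properties.

- It is multiplicative, since in a product the two middle crossings cancel across the caps.
- $\kappa\Delta=\Delta$, since the two crossings cancel along the doubled arc.
- $\kappa e_1=e_2$, since both sides add an outer arc passing just behind the two given ends.

By a *pure braid* we shall mean a pure braid diagram which may contain twists and disks. If $P$ is one on $r$ strands, put

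$$[P]=\nu_r\circ(P\otimes1)\circ\cup_r.$$

Then $[P]\cdot[Q]=[P\circ Q]$, while $\Delta$ doubles a strand of $P$, $\epsilon$ deletes one, and $\kappa$ conjugates $P$ by a crossing. The operation $\eta$ inserts a strand running behind the others. This is clear in the last position, and follows in the others from $\kappa e_1=e_2$.

Doubling a positive twist produces $c^2$ and a twist on each strand, so $\omega=[c^2]$. For distinct labels the same equality holds by (K9). Thus $\omega_{13}=[c_2c_1^2c_2^{-1}]$, and

$$(\Delta\otimes1)\omega=[c_2c_1^2c_2]=\omega_{13}\cdot\omega_{23},\qquad(1\otimes\Delta)\omega=[c_1c_2^2c_1]=\omega_{12}\cdot\omega_{13}.\tag{p3}$$

Therefore $\omega^{-1}=[c^{-2}]$ satisfies (r8$'$) and (r9). Applying (p1) to it gives $(1\otimes S^{-1})\omega^{-1}=\omega$, that is, $\omega^{-1}=\sigma$. So (r8) and (r9) hold.

Finally $\kappa^2=\omega\cdot1\cdot\omega^{-1}$, and so

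$$\kappa=\kappa e_1\cdot\kappa e_2=e_2\cdot\kappa^2e_1=\beta.$$

By Lemma 3.3, (r10) and (r11) hold. $\square$

An *arc tangle* is a Kirby tangle with empty source and no closed framed components. A *block* is one of the following pure braids: a twist $\pm1$ on one strand, $c^{\pm2}$ on two strands, or a disk on $r\ge0$ strands. For a block $B$, the tangle $[B]$ is the image of $t^{\pm1}$, $\omega^{\pm1}$ or $\Delta^{(r)}L$ respectively. A pure braid is *elementary* if it is obtained from a block by inserting strands behind it.

**Lemma 4.3.** *Every pure braid is isotopic to a composite of elementary ones. Every arc tangle is isotopic to $w[P]$, where $P$ is a pure braid and $w$ is a sequence of operations $m$ and $S$.*

*Proof.* Without disks, the first claim is the usual generation of the pure braid group [2], together with twists. Given a disk, move it to the far left of its level. By (K6) and (K2), arrange that the strands through it, and also the remaining strands, appear at that level in the order they have at the bottom. Let $b$ be the braid which brings the former strands from their bottom positions to the far left, in front of the latter. Insert $bb^{-1}$ below and above the disk. This splits the braid into an elementary one and two pure braids with fewer disks, and we conclude by induction.

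For the second claim, traverse the arcs one after another, each from its left end. Along each arc minima and maxima alternate. Drag every minimum to the bottom and every maximum to the top, along monotone paths in front of the diagram. We are free to choose where they arrive and to turn them over. So we may assume that the minima at the bottom, and the endpoints and maxima at the top, are met from left to right, and that each extremum is traversed from left to right.

What lies in between is then a pure braid $P$ on $2s$ strands, and the tangle is obtained from $P\circ\cup^{\otimes s}$ by operations $m$. By the description of $m(1\otimes S)$ in nested position,

$$P\circ\cup^{\otimes s}=\big(m(1\otimes S)\big)^{\otimes s}[P].\qquad\square$$

## 5. From arc tangles to the algebra

**5.1.** A *marking* of an arc tangle consists of an ordering of its arcs, together with an orientation and an auxiliary label for each arc. It orders all the points of the arcs. A crossing is *descending* if its upper strand is the earlier one.

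To a marked diagram $T$ with $r$ arcs we associate a morphism $Z(T):\mathbf 1\to A_{2r}$. A point with label $i$, on an arc with auxiliary label $k$, is sent to $H_{ik}$. The pieces of the diagram are replaced as follows.

| piece | morphism |
|---|---|
| cup, cap | $\Lambda$, $\lambda$ |
| twist $\pm1$ | $v^{\pm1}$ |
| disk on $s$ strands, with upper label $i$ and lower label $j$ | $D_s$, formed with $L:\mathbf 1\to H_{ij}$ |
| descending crossing $c^{\pm1}$ | $\beta^{\pm1}$ |
| any other crossing $c^{\pm1}$ | $\alpha^{\pm1}$ |

At each crossing we also put a *correction* $v^{\pm1}$ on the earlier strand. Its exponent is the sign which the oriented crossing would have if it were made descending. We use the same rules for parts of a marked diagram.

For a braid diagram $b$, possibly with twists but without disks, let $\beta_b$ be the multiplicative morphism obtained by replacing every $c^{\pm1}$ by $\beta^{\pm1}$ and ignoring the twists. By (x1), $Z(b)$ is $\beta_b$ followed by right multiplication by a constant. Hence, for every marking,

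$$Z(b)(f\cdot g)=\beta_bf\cdot Z(b)g.\tag{z}$$

The factor $\beta_bf$ does not depend on the marking. This is why we shall not have to compare markings.

**Proposition 5.2.** *$Z$ is an isotopy invariant of marked arc tangles.*

*Proof.* The morphism $v$ passes through crossings, disks and caps by (r2–5), and through cups by (f2). With (f3), this gives (K1). It also shows that only the total correction on each arc matters. This total is unchanged by all moves except (K4), so in the other moves we disregard corrections.

The strands taking part in a move are disjoint intervals of the arcs, so the marking orders them linearly. In the second Reidemeister move, both crossings are descending or neither is, and their operators cancel.

In the third move the three strands are ordered in two ways, by height and by the marking. Each order has two extreme strands, so some strand is extreme for both. It passes over both the others or under both, and its two crossings are both descending or both not. If it is an outer strand of the braid, the move is an instance of (x2). If it is the middle one, the move reads $x_1^{-1}y_2x_1=x_2y_1x_2^{-1}$, which is (x2) again.

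Move (K3) follows from (x3) and (x4).

For (K4), note that $\beta^{\pm1}\Lambda=\Lambda$. Since $\Lambda\cdot\Delta t=\Lambda$, we also have $\alpha^{\pm1}\Lambda=\Lambda\cdot\omega^{\pm1}=(v^{\mp2}\otimes1)\Lambda$. The crossing in $c^{\pm1}\circ\cup$ has sign $\mp1$, so the correction is $v^{\mp1}$ in the first case and $v^{\pm1}$ in the second. In both cases the result is $(v^{\mp1}\otimes1)\Lambda$, as required.

For (K5), let $b$ be the braid in which the passing strand crosses the $s$ strands of the disk. By (x3) and (x4), $\beta_b$ carries $\Delta^{(s)}L\otimes\eta$ to $\eta\otimes\Delta^{(s)}L$, or the reverse. Now apply (z). Move (K6) follows from (z) and $\beta\Delta=\Delta$. Moves (K7) and (K8) are (f1).

Finally, a crossing change exchanges $\beta^{\pm1}$ with $\alpha^{\mp1}$. For distinct labels $\omega$ is trivial, so these agree by the last identity of (x1). This gives (K9). $\square$

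Say that an arc tangle $T$ with $r$ arcs has *value* $f:\mathbf 1\to A_r$ if

$$Z(T)=\pi^{\otimes r}f\quad\text{for every marking of }T.$$

A value is unique if it exists: give each arc the label of its right end as auxiliary label, and apply (f4).

**Proposition 5.3.** *Every arc tangle $T$ has a value $J(T)$, which is an isotopy invariant. For every operation $g$ of Paragraph 4.1 other than $l$, we have $J(gT)=gJ(T)$.*

*Proof.* Isotopic tangles have the same value by Proposition 5.2. The value of a juxtaposition is the tensor product of the values.

*Step 1. If $T$ has value $f$, then $gT$ has value $gf$ for $g=\eta,L,v^{\pm1},m,S,\gamma$.*

The tangle $gT$ is $T$ with a piece added on top, and any marking of it restricts to one of $T$. So we only have to move the operator of the added piece past the factors $\pi$. For $\eta$, $L$, $v^{\pm1}$ and $m$ we use

$$\Lambda=\pi\eta,\quad(D_1\otimes1)\Lambda=\pi L,\quad(v\otimes1)\pi=\pi v,\quad(1\otimes\lambda\otimes1)(\pi\otimes\pi)=\pi m,$$

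where the last identity comes from (f3) and associativity.

If $b$ is the piece added by $S$, then (z), (K4) and (f2) give

$$Z(b)\pi=Z(b)(e_1\cdot\Lambda)=e_2\cdot Z(b)\Lambda=e_2\cdot\Lambda=\pi S.$$

If $b$ is the piece added by $\gamma$, then $\beta_be_1=e_3$, and (z) and (K3) give

$$Z(b)(\pi\otimes\pi)=Z(b)\big(e_1\cdot(\Lambda\otimes\pi)\big)=e_3\cdot(\pi\otimes\Lambda)=(\pi\otimes\pi)\gamma.$$

*Step 2. For a block $B$ on $r$ strands, $[B]$ has value $u=t^{\pm1}$, $\omega^{\pm1}$ or $\Delta^{(r)}L$ respectively.*

We have $Z(B)=u\cdot1$. For twists and disks this is the definition. In $c^{\pm2}$ exactly one crossing is descending and the corrections cancel, so it follows from (x1).

In $\nu_r$ the strands $a_p$ only pass over other strands, so $\beta_{\nu_r}e_p=e_{2p-1}$ for $p\le r$. Moreover $\nu_r\circ\cup_r$ is isotopic to $\cup^{\otimes r}$. By (z),

$$Z([B])=Z(\nu_r)\big((u\otimes\eta^{\otimes r})\cdot\Lambda_r\big)=(e_1\cdot e_3\cdots e_{2r-1})u\cdot\Lambda^{\otimes r}=\pi^{\otimes r}u.$$

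By Lemma 4.3, every arc tangle is obtained, up to isotopy, from a juxtaposition of tangles $[B]$ by the operations $\eta,\gamma,m,S$. So $J$ is defined everywhere. It commutes with the operations of Step 1, and hence also with $S^{-1}$ and $\gamma^{-1}$.

*Step 3. $J$ commutes with $\Delta$ and $\epsilon$.*

Write $T=w[P]$ as in Lemma 4.3, and let $g$ be $\Delta$ or $\epsilon$ in some position. The Hopf algebra axioms rewrite $gw$ as $w'd$, where $d$ consists of operations $\Delta,\epsilon$ and $w'$ of operations $m,S,\gamma$. This rewriting is valid in $\mathcal H^r_n$, and by (h) it is valid up to isotopy. So it suffices to prove $J(d[P])=dJ([P])$.

Doubling or deleting a strand gives another pure braid, so we may assume that $d$ is a single $\Delta$ or $\epsilon$. Both sides turn composition of pure braids into the dot product, so we may assume that $P$ is elementary. On an inserted strand the claim is $\Delta\eta=\eta\otimes\eta$ or $\epsilon\eta=1$. This leaves the blocks, and by taking inverses we may omit the negative ones.

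For a disk the claim is coassociativity or the counit axiom. For a twist it is $\Delta t=(v\otimes v)\omega$ or $\epsilon t=1$. For $c^2$ it is (p3) or $(\epsilon\otimes1)\omega=\eta=(1\otimes\epsilon)\omega$. All these identities hold both in $\mathcal H^r_n$ and up to isotopy. $\square$

## 6. From Kirby tangles to the algebra

**6.1.** Let $K$ be a Kirby tangle with empty source. Join each closed framed component to the top by a narrow band. The bands are to be disjoint from each other and from the rest of $K$, disks included, and their feet must not separate the two ends of an arc. Pull each component along its band and cut it at the top.

This gives an arc tangle $T$, which we call an *opening* of $K$. We recover $K$ as $wT$, where $w$ applies $l$ to the new arcs. Put

$$J(K)=wJ(T).$$

**Lemma 6.2.** *$J(K)$ does not depend on the opening. It is an isotopy invariant, and $J(gK)=gJ(K)$ for all the operations of Paragraph 4.1.*

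*Proof.* Moving a foot past a neighboring pair of ends changes $T$ by $\gamma^{\pm1}$. Giving a band a half twist changes $T$ by $S^{\pm1}$. Neither affects $wJ(T)$, by Proposition 5.3, the naturality of $\gamma$, and $lS=l$.

Given two systems of bands, we may therefore assume that each foot of the second lies immediately to the right of the corresponding foot of the first. By general position we may also assume that the two systems are disjoint. So it suffices to replace one band $b$ of a component $C$ by another band $b'$.

Open $C$ along *both* bands, and open the other closed components as before. Let $p_1,p_2$ be the ends at $b$ and $p_3,p_4$ those at $b'$, from left to right. After a half twist of $b'$ if necessary, the two halves of $C$ join $p_1$ to $p_3$ and $p_4$ to $p_2$. Move $p_2$ to the right, over $p_3$ and $p_4$. We get an arc tangle $T^*$, with these ends in the order $p_1p_3p_4p_2$.

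The operation $m$ joins $p_3$ to $p_4$, so $mT^*$ is the opening along $b$. The operation $m(S\otimes S^{-1})$ joins $p_1$ to $p_2$ by an arc passing over $p_3$ and $p_4$, and its two twists cancel. So $m(S\otimes S^{-1})T^*$ is the opening along $b'$. By (f3),

$$lm(S\otimes S^{-1})=lm.$$

Hence the two openings give the same $J(K)$.

An ambient isotopy carries the bands along, and the other two isotopy moves take place in small balls which the bands can avoid. So $J$ is an isotopy invariant. The last claim holds for $g=l$ by definition. For the other operations, put all the feet at the far left and use Proposition 5.3. $\square$

**Proposition 6.3.** *$J(K)$ is invariant under handle slides and cancellations.*

*Proof.* Let $C$ be the closed component which is slid over or cancelled. Open all the other closed components along bands which avoid the move. By Lemma 6.2, this reduces us to the case in which $C$ is the only closed framed component.

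Suppose that $K'$ is obtained by sliding an arc over $C$. Move the attaching point of the sliding band along that arc to its right end. Then shorten the band by pulling $C$ along it. This changes $K$ and $K'$ by isotopies, with fingers pushed through the disks met on the way.

Now $C$ has a cap just to the right of the end of the arc, and the slide takes place there. Let $T$ be the opening at this cap. Then $K=(1\otimes l)T$. The tangle $K'$ is obtained by doubling the opened component, closing the inner copy and joining the outer one to the arc. That is, $K'=(m\otimes l)(1\otimes\Delta)T$. By (i),

$$(m\otimes l)(1\otimes\Delta)=1\otimes l,$$

so $J(K')=J(K)$.

Suppose instead that $K'$ is obtained by cancelling $C$ against a disk. Shrink the disk to a small meridian disk of $C$. Open $C$ next to it, and slide the disk up to the left end of the new arc. Let $T$ be this opening with the disk removed. Then $K=lm(L\otimes1)T$ and $K'=\epsilon T$. By (i), $lm(L\otimes1)=\epsilon$, so again $J(K')=J(K)$. $\square$

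**6.4.** *Proof of Theorem 1.2.* The functor $\Phi_n$ is bijective on objects. By (f3), every object $X$ of $\mathcal H^r_n$ has a dual $X^*$, and any monoidal functor respects the bijections $\mathrm{Hom}(X,Y)\cong\mathrm{Hom}(\mathbf 1,Y\otimes X^*)$. So it suffices to consider morphisms with source $\mathbf 1$.

Such a morphism $f$ is a composite of generators and braidings, tensored with identities. Its image $\Phi_n(f)$ is represented by the result of the corresponding operations on the empty tangle. By Lemma 6.2 and Proposition 6.3, $J$ is well defined on equivalence classes and $J(\Phi_n(f))=f$. Thus $\Phi_n$ is faithful.

By Lemma 4.3, every arc tangle lies in the image of $\Phi_n$. Every Kirby tangle with empty source is obtained from an arc tangle by operations $l$. Thus $\Phi_n$ is full. $\square$

**6.5.** *Proof of Theorem 1.3.* The pairs of labels on the disks of the image of a closed algebraic diagram are exactly the pairs $(i,j)$ for which $H_{ij}$ occurs in the diagram. So $\Phi_n$ restricts to a bijection $\hat{\mathcal H}^{r,c}_n\to\hat{\mathcal K}^c_n$.

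Stabilization from $k$ to $k+1$ labels is the tensor product with $\epsilon L$, where $L:\mathbf 1\to H_{k,k+1}$. It corresponds to adding an unpierced disk with labels $k$ and $k+1$, that is, a cancelling pair of handles of indices 0 and 1. On the topological side this is a bijection, since extra 0-handles can be removed from a connected handlebody and from a 2-deformation [3]. Hence it is a bijection on the algebraic side, and the square commutes.

By [3, Theorem 1] and the existence of covering presentations proved there, $F\mapsto K_F$ is a bijection $\hat{\mathcal S}^c_n\to\hat{\mathcal K}^c_n$ for $n\ge4$. So $\Psi_n(F)=J(K_F)$ is the unique map with $\Phi_n\Psi_n(F)=K_F$, and it is bijective. In particular, any rule which lifts $K_F$ to the algebra piece by piece, as the one in [4] does, is automatically well defined and equal to $\Psi_n$. $\square$

**6.6.** Let $\partial\mathcal H^r_n$ be the quotient of $\mathcal H^r_n$ by the relations

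$$(l\otimes1)\sigma=L,\qquad lv\eta=1,\tag{d}$$

with all labels equal. Let $\partial\mathcal K_n$ be the quotient of $\mathcal K_n$ by two moves. *Trading* replaces a disk whose two labels agree by its 0-framed boundary. *Blowing down* deletes an isolated unknot with framing $\pm1$.

*Proof of Theorem 1.4.* By Theorem 1.2, we must show that the images of (d) generate the same relation as these moves.

The tangle $(l\otimes1)[c^{-2}]$ is a cup with a 0-framed meridian, so the first relation is a trading. Conversely, take any disk in a tangle $K$, whose source we may assume empty by duality. In the expression for $K$ given by an opening and Lemma 4.3, this disk comes from a single letter $L$. Replacing that letter by $(l\otimes1)\sigma$ trades the disk. So the first relation implies all tradings.

The second relation deletes a $+1$-framed unknot. Two isolated unknots with framings $+1$ and $-1$ become, after a slide, a Hopf link with a 0-framed component. This link disappears by a trading and a cancellation. So $-1$-framed unknots can be deleted as well, and the two quotients are isomorphic.

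By the surgery presentation of 3-manifolds and Kirby's theorem [8, 11], passing to the boundary identifies the closed morphisms of $\partial\mathcal K_1$ with closed connected oriented 3-manifolds up to orientation preserving diffeomorphism. $\square$

The diagram of Theorem 1.3 passes to these quotients. Stabilization remains surjective, and it remains injective because it preserves the boundary. For surfaces, the bijection between the quotients is [3, Theorem 2].
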